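\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nT}[1]{\lVert#1\rVert_{\mathbb T}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Point spectrum of self-dual extended Harper's model]{A sharp arithmetic criterion for point spectrum in the self-dual extended Harper's model}
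\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila, Jitomirskaya, and Marx proved that the self-dual extended Harper's model has no eigenvalues for almost every phase, and Han reduced the exceptional phases to a countable set. We treat every phase and every irrational frequency. An eigenvalue can occur only for isotropic coupling, and only if an explicit series, which measures how the orbit of the phase approaches a zero of the hopping, converges. This condition is optimal. On the boundary of the localized region, convergence of the series forces the whole spectrum to be pure point, unless a finite block splits off. In the interior of the isotropic regime we find the exact criterion for almost every coupling strength. The threshold for the reciprocals of the relevant partial quotients is $\ell^2$ in the first case and $\ell^1$ in the second.
\end{abstract}

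\maketitle

\section{Introduction}

For analytic quasi-periodic Jacobi operators, eigenvalues are usually tied to a positive Lyapunov exponent. Sharp transitions between pure point and singular continuous spectrum are then found by comparing this exponent with an exponential rate of resonances, see e.g.\ \cite{HJ}. In this paper we locate such a transition at \emph{zero} Lyapunov exponent, where it is governed by the convergence of a series.

Write $e(x)=\mathrm e^{2\pi ix}$. \emph{Extended Harper's model} is the operator $H=H_{\theta;\lambda,\alpha}$ on $\ell^2(\Z)$ given by
\begin{gather*}
(H\psi)_n=c_\lambda(\theta+n\alpha)\psi_{n+1}+\overline{c_\lambda(\theta+(n-1)\alpha)}\,\psi_{n-1}+2\cos 2\pi(\theta+n\alpha)\,\psi_n,\\
c_\lambda(\theta)=\lambda_1e(-\theta-\tfrac\alpha2)+\lambda_2+\lambda_3e(\theta+\tfrac\alpha2).
\end{gather*}
The frequency $\alpha$ is irrational, with partial quotients $a_m$ and approximants $p_m/q_m$. The \emph{self-dual regime} is $\mathcal{SD}=\mathrm{III}\cup\mathrm{L_{II}}\subset\R^3$, where
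\[
\mathrm{III}=\{\lambda_2>0,\ \lambda_1+\lambda_3\ge\max(1,\lambda_2)\},\qquad
\mathrm{L_{II}}=\{\lambda_2=1,\ 0\le\lambda_1+\lambda_3\le1\}.
\]
There the Lyapunov exponent vanishes on the spectrum $\Sigma$ \cite{JM}. A phase is \emph{$\alpha$-rational} if $2\theta\in\alpha\Z+\Z$.

The main result of Avila, Jitomirskaya, and Marx \cite[Theorem 1.1]{AJM} is that for $\lambda\in\mathcal{SD}$ and a.e.\ $\theta$ there are no eigenvalues. Han \cite{Han} extended this to all phases which are not $\alpha$-rational. For the critical almost Mathieu operator, $\lambda=(0,1,0)$, Jitomirskaya \cite{J} removed the restriction on the phase. In general it cannot be removed: for $\lambda_1=\lambda_3$, two zeros of the hopping may cut out a finite block \cite[Proposition 6.1]{AJM}. Our aim is to decide what happens at the $\alpha$-rational phases.

Let $2\theta+k\alpha\in\Z$. We label the \emph{sites} by $j=n-k/2$, so that $H$ commutes with the reflection $j\mapsto-j$, and we call the midpoints $b=j+\frac12$ \emph{bonds}. For sites and bonds alike put $x_j=\theta+(j+k/2)\alpha$. If $\lambda\in\mathrm{III}$ is \emph{isotropic}, $\lambda_1=\lambda_3$, define $\eta,\xi\in(\frac14,\frac12]$ by
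\[
\cos2\pi\eta=-\frac{\lambda_2}{2\lambda_1},\qquad \cos2\pi\xi=-\frac1{2\lambda_1}.
\]
The hopping across the bond $b$ is then $c(x_b)$, where $c(x)=2\lambda_1(\cos2\pi x-\cos2\pi\eta)$. The points $\pm\xi$ are the corresponding zeros for the dual model.

\begin{definition}
With $\nT{\cdot}$ denoting the distance to $\Z$, set
\[
d(n)=\min_{|b|<n}\nT{x_b-\eta},\qquad
\cS=\sum_m\big(q_{m+1}\,d(q_m)\big)^2,\qquad
\cJ=\{m:d(q_m)<d(q_{m-1})\}.
\]
We say that $H$ \emph{splits} if $x_b=\eta \pmod 1$ for some bond $b$.
\end{definition}

\begin{theorem}\label{thm_nec}
Let $\alpha$ be irrational, $\lambda\in\mathcal{SD}$, and $\theta\in\T$. If $H$ has an eigenvalue, then
\begin{equation}\label{eq_nec}
\lambda_1=\lambda_3>\lambda_2/2,\qquad \theta\text{ is $\alpha$-rational},\qquad \cS<\infty .
\end{equation}
If $H$ splits at $b$, its eigenvalues are exactly those of the finite block $\{|j|<|b|\}$.
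\end{theorem}

For the converse, put $w_m=\nT{2q_m\xi}$ if $\xi\ne\frac12$, and $w_m=1$ if $\xi=\frac12$. Consider the series
\begin{equation}\label{eq_series}
\sum_{m\in\cJ}\frac1{(a_{m+1}w_m)^2},
\end{equation}
which we call convergent if one of its tails is finite.

\begin{theorem}\label{thm_crit}
Let $\lambda\in\mathcal{SD}$. Assume \eqref{eq_nec}, and that $H$ does not split.
\begin{itemize}
\item[(i)] If \eqref{eq_series} converges, $H$ has pure point spectrum.
\item[(ii)] If \eqref{eq_series} diverges and $\liminf_{m\in\cJ}(w_{m-1}+w_m)>0$, $H$ has purely singular continuous spectrum.
\item[(iii)] Fix $\alpha$, $\theta$, and $\lambda_2/\lambda_1$. For a.e.\ $\lambda_1\geq\frac12$, the spectrum is pure point if $\sum_{m\in\cJ}1/a_{m+1}<\infty$, and purely singular continuous otherwise.
\end{itemize}
\end{theorem}

\begin{coro}\label{coro}
\textup{(a)} Let $\lambda_1=\lambda_3=\frac12$, $0<\lambda_2<1$, let $\theta$ be $\alpha$-rational, and assume that $H$ does not split. The spectrum is pure point if $\cS<\infty$, and purely singular continuous if $\cS=\infty$.

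\textup{(b)} Finite blocks account for all eigenvalues, for all $\lambda\in\mathcal{SD}$ and all $\theta$, if and only if $\alpha$ has bounded partial quotients.
\end{coro}

\begin{remark}
(1) The sum $\cS$ depends on $\lambda$ only through $\lambda_2/\lambda_1$. By Corollary \ref{coro}(a), condition \eqref{eq_nec} therefore describes exactly those triples $(\alpha,\theta,\lambda_2/\lambda_1)$ for which some self-dual coupling has an eigenvalue.

(2) The $\liminf$ condition in (ii) holds for every rational $\xi$. For instance, let $\lambda_1=\lambda_3=1$, so that $\xi=\frac13$. Under the hypotheses of Theorem \ref{thm_crit}, the spectrum is pure point if $3\mid q_m$ for only finitely many $m\in\cJ$, and purely singular continuous otherwise.

(3) One case is not fully decided here: \eqref{eq_nec} holds, \eqref{eq_series} diverges, and the $\liminf$ in (ii) is zero. By (iii), for each triple $(\alpha,\theta,\lambda_2/\lambda_1)$ the undecided values of $\lambda_1$ form a null set.
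\end{remark}

The proofs use matrices which commute with the isotropic model. One is the Toeplitz matrix $\sin(2\pi\xi n)/\sin(\pi\alpha n)$, whose finite sections were shown by Gr\"unbaum \cite{Gr} to commute with tridiagonal matrices. Another is built from a Lax equation in the phase. Lax equations for finite blocks of this model were found by Becker, Jitomirskaya, and Krasovsky \cite{BJK}, who used them to bound the dimension of the spectrum.

Sec.~\ref{sec_trig} contains the norm estimates we need. Sec.~\ref{sec_general} concerns general Jacobi matrices, and describes the spectral measure when a projection is almost conserved. Sec.~\ref{sec_iso} supplies its hypotheses for the isotropic model. Sec.~\ref{sec_dual} disposes of all other couplings by duality, and Sec.~\ref{sec_point} proves the main results.

\section{Upper bounds for trigonometric matrices}\label{sec_trig}

Let $\Delta_m=|q_m\alpha-p_m|$. When $m$ is fixed we write $q=q_m$, $\Delta=\Delta_m$, and $\delta=q\alpha-p_m$. Recall that
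\begin{equation}\label{eq_cf}
\frac1{2q_{m+1}}<\Delta_m<\frac1{q_{m+1}},\qquad \nT{n\alpha}\ge\Delta_m\quad(0<|n|<q_{m+1}),
\end{equation}
and that any $q$ consecutive points of an orbit come within $1/q$ of every point of $\T$. For a vector or a matrix, $\norm\cdot_I$ is the $\ell^2$ norm or operator norm of its restriction to $I$. Constants in $\lesssim$ and $\asymp$ never depend on $m$.

\begin{lemma}\label{lem_trig}
Let $I$ be an interval of integers and $t\in\mathbb C$. Put $A_{jk}=1/\sin\pi(t+(j-k)\alpha)$ for $j\neq k$ and $h(n)=\cot\pi(t+n\alpha)$ for $n\ne0$, with $A_{jj}=h(0)=0$.
\begin{itemize}
\item[(i)] If $|I|\le q$ and $|t|\le\frac1{4q}$, the matrices $A$ and $(h(j-k))$ have norm $\lesssim q$ on $I$.
\item[(ii)] If moreover $|I|\ge q/2$, and $G_{j+1}-G_j=h(j-l)$ for some $l\in I$, then the matrix $\big((G_j-G_k)/\sin\pi\alpha(j-k)\big)_{j\ne k}$ has norm $\lesssim q^2$ on $I$.
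\item[(iii)] If $|I|\le Lq$, $|t|\le\Delta$, and $a_{m+1}$ is large in terms of $L$, then the part of $A$ with $q\nmid j-k$ has norm $\lesssim_Lq$ on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \cite{MV}, the matrix $(1/\sin\pi(y_j-y_k))_{j\ne k}$ has norm at most $1/\min_{j\neq k}\nT{y_j-y_k}$. This settles $A$ for $t=0$. Passing to $t$ changes the entries by $O(|t|\,\nT{(j-k)\alpha}^{-2})$, and $\sum_{0<|n|<q}\nT{n\alpha}^{-2}\lesssim q^2$. For $h$, use $\cot z=\mathrm e^{iz}/\sin z-i$.

(ii) Write $G_j=F(j-l)$, and let $\bar G_j$ be the average of $F(j-l')$ over $l'\in I$. By (i),
\[
\bar G_j-\bar G_k=\frac1{|I|}\sum_{l'\in I}\ \sum_{k\le i<j}h(i-l')=O(q),
\]
so $\bar G$ contributes a commutator of norm $O(q^2)$. The rest has the form $G_j-\bar G_j=\sum_{i\in I}\chi_ih(j-i)$ with $|\chi_i|\le1$. For $i\ne j,k$,
\[
\frac{h(j-i)-h(k-i)}{\sin\pi\alpha(j-k)}=-A_{ji}A_{ki}.
\]
These terms give the off-diagonal part of $-A\chi A^{T}$. The terms $i=j,k$ give entries $O(\nT{(j-k)\alpha}^{-2})$. Both matrices have norm $O(q^2)$.

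(iii) Cover $I$ by consecutive intervals of length $q$, and apply (i) to each pair of them, with $t+s\delta$, $|s|\le L$, in place of $t$.
\end{proof}

\section{Spectral consequences of an almost conserved projection}\label{sec_general}

\subsection{The Gram determinant of the solutions}
In this section $H$ is any symmetric tridiagonal matrix with non-zero off-diagonal entries. For solutions $f,\varphi$ of $Hf=Ef$ with Wronskian $\Wr(f,\varphi)=1$, put $V(j,k)=f_j\varphi_k-\varphi_jf_k$, and for an interval $I$ put
\[
\Gamma_I^2=\sum_{j<k,\ j,k\in I}|V(j,k)|^2=\norm f_I^2\norm\varphi_I^2-|\langle f,\varphi\rangle_I|^2 .
\]
This quantity is familiar from subordinacy theory \cite{JL,KKL}. It does not depend on the choice of $f,\varphi$, and it increases with $I$. We use three facts. Complex entries are allowed in the first two.

\smallskip
\noindent\textbf{(V1)} Every solution $f$ satisfies $f_lV(j,k)=f_jV(l,k)-f_kV(l,j)$.

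\smallskip
\noindent\textbf{(V2)} If $(H-E)f=g$ on $I$, then $f$ differs from a solution by at most $\Gamma_I\norm g_I$ in $\norm\cdot_I$. This is variation of constants, whose kernel is $V$. In particular, if $|u|\Gamma_I(E)\le\frac14$, solutions at $E$ and $E+u$ with the same initial data have relative difference $\lesssim|u|\Gamma_I(E)$ on $I$, and $\Gamma_I(E+u)\asymp\Gamma_I(E)$.

\smallskip
\noindent\textbf{(V3)} A solution $f$ can be \emph{cut off in} an interval $W$. That is, there is $\tilde f$, linear in $f$, which equals $f$ up to the first site of $W$, vanishes from the last site of $W$ on, and satisfies
\[
\norm{\tilde f}_W\le2\norm f_W,\qquad \norm{(H-E)\tilde f}=\norm{(H-E)\tilde f}_W\le\norm f_W/\Gamma_W .
\]
Indeed, the functional $\Wr(f,\cdot)$ on solutions has norm $\norm f_W/\Gamma_W$ with respect to $\norm\cdot_W$. Take its representing vector, with the appropriate sign, as $(H-E)\tilde f$, and apply Green's formula and (V2). Left and right may be exchanged.

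\subsection{Concentration of the spectral measure}
Now let $H$ be real and bounded on $\ell^2(\mathbb N)$. Let $\mu$ be the spectral measure of $\delta_1$, and $p(E)$ the vector of orthonormal polynomials, with $p_1=1$. Fix intervals $B=[1,N]$ and $W=(N,n]$ with at least two sites each. Let $J=B\cup W$, let $P_B$ be the projection onto $\ell^2(B)$, and put
\[
\tau(E)=\norm{p(E)}_W/\norm{p(E)}_B .
\]
Commutation of infinite matrices is understood entrywise. No boundedness is assumed.

\begin{theorem}\label{thm_res}
Suppose that $\Gamma_B(E)\le C_0\Gamma_W(E)$ for all real $E$, and that a real symmetric matrix $Q$ commuting with $H$ satisfies
\[
\norm{Q-P_B}_J\le\epsilon,\qquad \norm{Q-P_B}_B\le\epsilon^2 .
\]
If $\epsilon$ is small in terms of $C_0$, there are finitely many disjoint open intervals $\Omega$, with centers $E_\Omega$, such that
\begin{itemize}
\item[(i)] $\mu(\R\setminus\bigcup\Omega)\lesssim\epsilon^2$;
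\item[(ii)] $\tau(E_\Omega)\lesssim\epsilon$, $\ \mu(\Omega)>0$, and $\int_\Omega\tau^2d\mu\lesssim\mu(\Omega)$;
\item[(iii)] for $E\in\Omega$, both $|E-E_\Omega|\,\Gamma_W(E_\Omega)$ and $\norm{p(E)-p(E_\Omega)}_B/\norm{p(E_\Omega)}_B$ are $\lesssim\epsilon\,\tau(E)$.
\end{itemize}
The constants depend only on $C_0$.
\end{theorem}

\begin{proof}
We take constants $\epsilon\ll c\ll c_1\ll1$ and put $T=c/\epsilon$.

\emph{Step 1: the second solution is large on $W$.} Fix $E_0$ with $\tau=\tau(E_0)\le T$, and write $\Gamma=\Gamma_W(E_0)$. In Steps 1 and 2 we multiply all $p(E)$ by one constant, so that $p=p(E_0)$ has $\norm p_B=1$. Let $\varphi$ solve the recurrence, with $\Wr(p,\varphi)=1$ and $\langle p,\varphi\rangle_B=0$. Then $\norm\varphi_B=\Gamma_B\lesssim\Gamma$. With $\Phi=\norm\varphi_W$,
\begin{equation}\label{eq_parabola}
\norm{p+\vartheta\varphi}_W^2=\Phi^2(\vartheta-\vartheta_0)^2+\Gamma^2/\Phi^2,\qquad|\vartheta_0|\le\tau/\Phi .
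\end{equation}
Cut off $p$ in $W$. Cut off $\varphi$ in $W$ on the right and in $B$ on the left. Let $f=\tilde p+\vartheta\tilde\varphi$ and $a=1+|\vartheta|\Gamma+\norm{p+\vartheta\varphi}_W$. By (V3),
\[
\norm f+\Gamma\norm{(H-E_0)f}\lesssim a,\qquad \norm{\tilde\varphi}+\Gamma\norm{(H-E_0)\tilde\varphi}\lesssim\Gamma+\Phi .
\]
Up to sign, $\langle f,[H,P_B]\tilde\varphi\rangle$ is the Wronskian at the sites $N,N+1$, which equals $1$. Since $[H,P_B]=[H-E_0,P_B-Q]$, we get $1\lesssim\epsilon a(1+\Phi/\Gamma)$. The choice $\vartheta=0$ gives $\Phi\ge\Gamma$, because $\epsilon\tau\le c$. The choice $\vartheta=\vartheta_0$ then gives $1\lesssim\epsilon(\Phi/\Gamma+\tau)$. Hence
\begin{equation}\label{eq_Phi}
\Phi\gtrsim\Gamma/\epsilon .
\end{equation}

\emph{Step 2: the intervals.} For complex $|u|\le2c_1/\Gamma$, (V2) gives $\norm{p(E_0+u)-p}_B\lesssim|u|\Gamma$. By Green's formula on $B$, at the sites $N,N+1$ we therefore have
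\[
p(E_0+u)=(1+O(u\Gamma))\,(p+\vartheta(u)\varphi),\qquad\vartheta(u)=u\,(1+O(u\Gamma)),
\]
with $\vartheta$ analytic. By Cauchy's estimate, $\vartheta'\asymp1$ on the real \emph{window} $|u|\le c_1/\Gamma$. As $|\vartheta_0|\lesssim c/\Gamma$, there is $u_0=O(c/\Gamma)$ with $\vartheta(u_0)=\vartheta_0$. Put $E_\Omega=E_0+u_0$. By (V2) on $W$ and \eqref{eq_parabola}, throughout the window
\begin{equation}\label{eq_tau}
\tau(E)\asymp\Phi|E-E_\Omega|+\Gamma/\Phi .
\end{equation}
Let $\Omega=\{|E-E_\Omega|<CT/\Phi\}$, with $C$ so large that $\tau>T$ on the rest of the window. Then $E_0\in\Omega$, $|\Omega|\lesssim c/\Gamma$, and $\tau\lesssim T$ on $\Omega$. Part (iii) and the bound $\tau(E_\Omega)\lesssim\epsilon$ follow from \eqref{eq_Phi}, \eqref{eq_tau}, and (V2).

If two such intervals meet, their values of $\Gamma$ are comparable by (V2). Each then lies in the window of the other, so they contain the same points of the compact set $\{\tau\le T\}$. We can thus cover this set by finitely many disjoint intervals $\Omega$.

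\emph{Step 3: their mass.} Return to the normalization $p_1=1$. Let $M=\norm{p(E_\Omega)}_B^2$, let $f$ be $p(E_\Omega)$ cut off in $W$, and put $\hat f(E)=\langle f,p(E)\rangle$. By (V3) and \eqref{eq_tau},
\[
\int\hat f^2d\mu\asymp M,\qquad\int(E-E_\Omega)^2\hat f^2d\mu\lesssim M/\Phi^2 .
\]
So the complement of $\Omega$ contributes only $O(M/T^2)$ to the first integral. On $\Omega$,
\[
|\hat f(E)-M|\lesssim M\big(|E-E_\Omega|\Gamma+\tau(E_\Omega)\tau(E)\big)\lesssim cM.
\]
Hence $\mu(\Omega)\asymp1/M$, and (ii) follows from \eqref{eq_tau}. From now on constants may depend on $c$. The Christoffel function $\Lambda(E)=\norm{p(E)}_J^{-2}$ satisfies
\begin{equation}\label{eq_ends}
\Lambda\lesssim 1/(MT^2)\lesssim\epsilon^2\mu(\Omega)\quad\text{at the endpoints of }\Omega .
\end{equation}

\emph{Step 4: the remaining mass.} Identify $\ell^2(J)$ with the polynomials of degree less than $n$. We use two classical facts on moments \cite[Chapters 1, 2]{Ak}. First, a linear functional on polynomials of degree $\le2n-2$ which is positive on non-zero squares is given by a finitely supported positive measure. Second, let $\sigma_-(x)=\inf\nu(-\infty,x)$ and $\sigma_+(x)=\sup\nu(-\infty,x]$, over all positive measures $\nu$ sharing with $\mu$ the moments of order $\le2n-2$. Then $\sigma_+-\sigma_-=\Lambda$, by the Chebyshev--Markov--Stieltjes inequalities. Both $\sigma_\pm$ are non-decreasing.

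Let $f_x(E)=\Lambda(x)\langle p(x),p(E)\rangle_J$ and $\sigma=\sigma_++\sigma_-$. We claim that
\begin{equation}\label{eq_sep}
x<y,\quad|f_x(y)|<\tfrac14\quad\Longrightarrow\quad\sigma(y)-\sigma(x)\ge\Lambda(x)/3 .
\end{equation}
If $\Lambda(y)\ge2\Lambda(x)$, this follows from $\sigma=2\sigma_-+\Lambda$. Otherwise the cosine of the angle between $p(x)$ and $p(y)$ in $\ell^2(J)$ is less than $\frac12$ in modulus. Then $\mu-\frac23(\Lambda(x)\delta_x+\Lambda(y)\delta_y)$ is positive on squares. By the first fact, $\sigma_+(y)-\sigma_-(x)\ge\frac23(\Lambda(x)+\Lambda(y))$, which gives \eqref{eq_sep}.

Since $Q$ commutes with $H$, the form $\langle f,Qg\rangle$ depends only on the product of the polynomials $f$ and $g$. The matrices $Q+2\epsilon$ and $1-Q+4\epsilon^2$ are positive definite on $J$, the latter because of the second-order bound on $B$. So they are represented by finitely supported measures $\nu_1$ and $\nu_2$. We have $\nu_2(\R)\le5\epsilon^2$, and $(\nu_1+\nu_2)/(1+2\epsilon+4\epsilon^2)$ shares the moments of $\mu$.

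Let $Y=[y_-,y_+]$ be a component of $\R\setminus\bigcup\Omega$, and put $\omega=\sigma_+(y_+)-\sigma_-(y_-)$. With $\Lambda(\pm\infty)=0$, the second fact gives
\begin{equation}\label{eq_gap}
\mu(Y)\le\omega\le\nu_1(Y)+\nu_2(Y)+\Lambda(y_-)+\Lambda(y_+).
\end{equation}
For $x\in Y$ we have $\tau(x)>T$, so $\int f_x^2d\nu_1\le(T^{-2}+3\epsilon)\Lambda(x)\lesssim\epsilon\Lambda(x)$. Let $y_1$ be the first atom of $\nu_1$ in $Y$, and let $y_{k+1}$ be the first later atom in $Y$ with $|f_{y_k}(y_{k+1})|<\frac14$. By \eqref{eq_sep},
\[
\nu_1(Y)\lesssim\epsilon\sum_k\Lambda(y_k)\lesssim\epsilon\,\omega .
\]
This term can be absorbed in \eqref{eq_gap}. Summing over $Y$ and using \eqref{eq_ends} proves (i).
\end{proof}

\section{Applications to the isotropic model}\label{sec_iso}

Here $\lambda\in\mathrm{III}$ is isotropic, $\theta$ is $\alpha$-rational, and $H$ does not split. Note that $x_{-j}=-x_j\pmod1$. For $t\in\mathbb C$, let $H_t$ be obtained by replacing every $x_j$, $x_b$ by $x_j+t$, $x_b+t$. A prime denotes $\partial_t$ at $t=0$.

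\subsection{Commuting matrices}
Let $U=(U(j-k))$ be a Toeplitz matrix, $g(n)=U(n)\sin\pi(t+n\alpha)$, and $n=j-k$. The formula for a difference of cosines gives
\begin{equation}\label{eq_basic}
(H_tU-UH)_{jk}=-4\sin\pi(t+x_j+x_k)\,\big[\lambda_1g(n+1)+\lambda_1g(n-1)+g(n)\big].
\end{equation}
Define
\[
U_t(n)=\frac{e(\xi n)}{\sin\pi(t+n\alpha)},\qquad K(n)=\frac{\sin2\pi\xi n}{\sin\pi\alpha n},\qquad\widetilde K(n)=\frac{\cos2\pi\xi n}{\sin\pi\alpha n},
\]
with $K(0)=\widetilde K(0)=0$. If $\xi=\frac12$, replace the numerator of $K$ by $(-1)^nn$. As $2\lambda_1\cos2\pi\xi=-1$, \eqref{eq_basic} yields
\begin{equation}\label{eq_comm}
H_tU_t=U_tH,\qquad[H,K]=0,\qquad\pi[H,\widetilde K]=-H' .
\end{equation}

\begin{lemma}\label{lem_Q}
Let $\eta<\frac12$, and let $b$ be a bond with $0<|b|<q/4$ and $\epsilon:=q\nT{x_b-\eta}\le\frac14$. Put $B=\{|j|<|b|\}$ and $J=\{|j|<q/2\}$. There is a real symmetric $Q$, commuting with $H$ and with the reflection, such that $\norm{Q-P_B}_J\lesssim\epsilon$ and $\norm{Q-P_B}_B\lesssim\epsilon^2$.
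\end{lemma}

\begin{proof}
Let $G$ be a diagonal matrix whose increment across a bond with phase $x$ is
\[
\cot\pi(x-\eta)-\cot\pi(x+\eta)=-4\lambda_1\sin(2\pi\eta)/c(x).
\]
Then $[H,G]$ is a tridiagonal Toeplitz matrix which does not depend on the phase. It therefore commutes with $\widetilde K$, and $[H,G']=-[H',G]$. By \eqref{eq_comm} and the Jacobi identity,
\[
Z=G'-\pi[\widetilde K,G]
\]
commutes with $H$. It is real and symmetric. Under the reflection, $G'$ is even, while $\widetilde K$ and (up to a constant) $G$ are odd. So $Z$ commutes with the reflection.

Let $x_b-\eta=t_0\pmod1$, with $|t_0|=\epsilon/q$. Write $G=G^0+G^1$, where $G^0$ collects the first cotangent at $b$ and the second at $-b$. Both jumps of $G^0$ equal $\cot\pi t_0$, and $(G^0)'=\pm\pi P_B/\sin^2\pi t_0+\mathrm{const}$. The matrix $[\widetilde K,G^0]$ vanishes on $B$, and has norm $\lesssim q/|t_0|$ on $J$ by Lemma \ref{lem_trig}(i). On $J$, the oscillation of $(G^1)'$ is $\lesssim\sum_{0<|n|<q}\nT{n\alpha}^{-2}\lesssim q^2$. Finally, $\norm{[\widetilde K,G^1]}_J\lesssim q^2$ by Lemma \ref{lem_trig}(ii). Take $Q=\pm\pi^{-1}\sin^2(\pi t_0)Z+\mathrm{const}$.
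\end{proof}

\subsection{Comparison of different intervals}
Fix a real $E$. Let $V_I(t)=(V(j,k))_{j<k\in I}$ and $\Gamma_I(t)=\norm{V_I(t)}$ refer to $H_t$. The entry $V(j,k)$ is a trigonometric polynomial in $t$ of degree less than $k-j$, divided by $\prod_{j<b<k}c(x_b+t)$. So $V_I$ is periodic, meromorphic, and bounded as $\im t\to\pm\infty$. By its \emph{poles} $t_a$ we mean the real points $\pm\eta-x_b$ (mod $1$), counted with multiplicity, for the bonds $b$ inside $I$. Also,
\begin{equation}\label{eq_cov}
V_{I+k}(t)=V_I(t+k\alpha),\qquad V(j,k)(t)=V(-k,-j)(-t).
\end{equation}
Put $\cG(n)=\max_{\im t=1/q}\Gamma_I(t)$ for $|I|=n$. By the maximum principle, $\Gamma_I(t)\le\cG(|I|)$ whenever $|\im t|\ge1/q$. Constants in this subsection depend on $L$, but not on $E$.

\begin{lemma}\label{lem_bern}
Let $|I|\le Lq$ and $\cG=\cG(|I|)$.
\begin{itemize}
\item[(i)] $\Gamma_I(t)\lesssim\cG\prod_a\max\big(1,\frac1{q|t-t_a|}\big)$ for all $t$.
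\item[(ii)] If $\im t_1=1/q$ and $\Gamma_I(t_1)\gtrsim\cG$, there is a set $\mathcal Z$ of at most $\nu\lesssim1$ points such that $\Gamma_I(t)\gtrsim\cG\min(1,q\dist(t,\mathcal Z))^\nu$ for $|t-t_1|\le5/q$.
\end{itemize}
\end{lemma}

\begin{proof}
Every interval of length $1/q$ contains $O(1)$ poles. Multiply $V_I$ by
\[
\prod_a\frac{\sin\pi(t-t_a)}{\sin\pi(t-t_a-2i/q)},
\]
the product running over one period. This factor has modulus one on $\im t=1/q$, and modulus $\gtrsim\prod_a\min(1,q|t-t_a|)$ for $|\im t|\le1/q$. The maximum principle in $\im t\le1/q$ gives (i).

For (ii), multiply $V_I$ by $\prod q(t-t_a)$, over the poles within $12/q$ of $t_1$. By (i), the result $N$ is holomorphic and $O(\cG)$ on $|t-t_1|\le10/q$, and $\norm{N(t_1)}\gtrsim\cG$. By Jensen's formula, $\langle N(t),N(t_1)\rangle$ has $O(1)$ zeros within $8/q$ of $t_1$. Divide them out and apply Harnack's inequality.
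\end{proof}

\begin{lemma}\label{lem_doubling}
If $E\in\Sigma$, then $\cG(Lq)\lesssim\cG(3q)$.
\end{lemma}

\begin{proof}
It suffices to show $\cG(2n)\lesssim\cG(n+q)$ for bounded multiples $n\ge2q$ of $q$. By Lemma \ref{lem_bern}(ii), an interval of length $2n$ has $\Gamma\gtrsim\cG(2n)$ along a horizontal segment of length $2/q$, at some height $y\in[1/q,2/q]$. By \eqref{eq_cov}, every interval $I$ of length $2n+q$ has $\Gamma_I\gtrsim\cG(2n)$ on the entire line $\im t=y$.

The Lyapunov exponent of the transfer matrices on this line is convex in $y>0$ and bounded at infinity, hence non-increasing. As $y\to0$ it tends to the Lyapunov exponent at $E$, which is zero. The determinants telescope. So for a.e.\ $t$ on the line, a non-zero solution $f$ grows subexponentially in both directions. Choose $I_0=[k,k+q)$ to maximize $\mathrm e^{-|k|/q}\norm f_{I_0}$, and let $I$ be $I_0$ extended by $n$ sites on each side. We may assume $\norm f_I\lesssim\norm f_{I_0}=1$.

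Take $\varphi\perp f$ on $I_0$ with $\Wr(f,\varphi)=1$. Then $\sum_{j\in I_0}|V(j,k)|^2\ge|\varphi_k|^2$, so $\Gamma_{I'}\asymp\norm\varphi_{I'}$ whenever $I_0\subset I'\subset I$. As $I$ is the union of two such intervals of length $n+q$, we get $\Gamma_I\lesssim\cG(n+q)$.
\end{proof}

\begin{prop}\label{prop_comp}
For each integer $L\ge4$ there is an integer $D=D(L)>L$ with the following property. Let $\kappa\ge1$, let $a_{m+1}$ be large in terms of $L$ and $\kappa$, and let $I=[-Lq,Lq]$. If $|t|\le\kappa\Delta$ and $t$ is at distance at least $\Delta/\kappa$ from the poles of $V_I$, then
\[
\Gamma_I(t)\lesssim_{L,\kappa}\Gamma_W(0)
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $E\in\Sigma$ and $W=(Lq,Dq]$;
\item[(ii)] $E\in\R$ and $W=(Lq,q_{m+1}/3]$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cG=\cG(|I|)$ and $P(t)=\prod_{|t_a|\le6/q}q(t-t_a)$, a polynomial of degree at most $\nu_0\lesssim1$. Interpolate $PV_I$ at the points $s\delta$, $2L<s\le2L+D'$. By Lemma \ref{lem_bern}(i), the remainder at $t$ is $O((q\Delta)^{D'}\cG)$. Moreover, $|P(s\delta)|\lesssim|P(t)|$ and $|P(t)|\gtrsim(q\Delta)^{\nu_0}$. Thus
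\[
\Gamma_I(t)\lesssim\max_s\Gamma_I(s\delta)+(q\Delta)^{D'-\nu_0}\cG .
\]
With $D=3L+D'$ we have $\Gamma_I(s\delta)=\Gamma_{I+sq}(0)\le\Gamma_W(0)$. It remains to bound the last term.

(i) By \eqref{eq_cov} and Lemma \ref{lem_doubling}, $\Gamma_I(t_1)\ge\cG(3q)\gtrsim\cG$ for some $t_1$ with $\im t_1=1/q$ and $|\re t_1|\le1/q$. Apply Lemma \ref{lem_bern}(ii) and take $D'=\nu+\nu_0+1$. One of the points $s\delta$ is at distance at least $\Delta/2$ from $\mathcal Z$, so $\Gamma_W(0)\gtrsim(q\Delta)^\nu\cG$.

(ii) Let $t_1$ realize $\cG$, and choose $0\le k<q$ with $\nT{k\alpha-\re t_1}\le1/q$. The points $k\alpha+s\delta$, $2L<s\le q_{m+1}/(4q)$, are $\Delta$-dense in an interval of length at least $1/(10q)$, which lies within $5/q$ of $t_1$. By Lemma \ref{lem_bern}(ii), one of them gives $\cG\lesssim\Gamma_{I+k+sq}(0)\le\Gamma_W(0)$.
\end{proof}

\section{Aubry-Andr\'e duality and the anisotropic couplings}\label{sec_dual}

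The first part of the next proposition is the argument of \cite{AJM,Han}. The second adapts the use of the conjugate solution in \cite{J}.

\begin{prop}\label{prop_dual}
Let $\lambda_1+\lambda_3\ge1$ and $\lambda_2\ge0$, and let $E$ be an eigenvalue of $H$. Then \textup{(i)} $\theta$ is $\alpha$-rational and $E$ is simple, and \textup{(ii)} $\lambda_1=\lambda_3$.
\end{prop}

\begin{proof}
Put $z=e(x+\frac\alpha2)$ and $\hat c(x)=1+\lambda_1z+\lambda_3/z$. If $\psi$ is an eigenvector and $u(x)=\sum\psi_ne(nx)$, then for a.e.\ $x$ the sequence $y_n=e(n\theta)u(x+n\alpha)$ is a non-zero solution of
\begin{equation}\label{eq_dual}
\hat c(x+n\alpha)y_{n+1}+\overline{\hat c(x+(n-1)\alpha)}\,y_{n-1}+2\lambda_2\cos2\pi(x+n\alpha)\,y_n=Ey_n .
\end{equation}
If $\lambda_1=\lambda_3$, then $\hat c$ has a real zero. If $\lambda_1\ne\lambda_3$, then $\omega=\overline{\hat c}/\hat c$ is an analytic map to the unit circle of non-zero degree. Indeed, $\hat c$ winds once around the origin when $\lambda_1+\lambda_3>1$, and $\hat c=(1+z)(\lambda_1+\lambda_3/z)$ when $\lambda_1+\lambda_3=1$. We recall from \cite{Fu} that an analytic map of non-zero degree is not of the form $\gamma(x+\alpha)/\gamma(x)$ with $\gamma$ measurable.

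(i) Let $y'$ come from an eigenvector at a phase $\theta'$, with the same $E$. The Wronskian $v=\hat c\,(y_1y_0'-y_0y_1')$ satisfies $v(x+\alpha)=e(-\theta-\theta')\omega(x)v(x)$, so $|v|$ is constant. It must vanish: by the degree if $\lambda_1\ne\lambda_3$, and because $v/\hat c\in L^1$ if $\lambda_1=\lambda_3$. Thus $y'=\gamma(x)y$, with $\gamma(x+\alpha)=e(\theta-\theta')\gamma(x)$. Hence $\theta-\theta'\in\alpha\Z+\Z$, and $\gamma$ is constant if $\theta'=\theta$. This gives simplicity. The reflected eigenvector, for which $\theta'=-\theta$, gives $\alpha$-rationality.

(ii) By \eqref{eq_dual}, the current $\im(\hat c\,y_1\overline{y_0})$ is invariant under $x\mapsto x+\alpha$, hence constant. Let $2\theta+k\alpha\in\Z$. By simplicity, $u(x)=\pm e(kx)u(-x)$. So the current changes sign under $x\mapsto-x-\alpha$, and it vanishes. Now $\tilde y_n=\overline{y_n}\prod_{0\le j<n}\omega(x+j\alpha)$ also solves \eqref{eq_dual}, and its Wronskian with $y$ is $2i$ times the current. Hence $\tilde y=\gamma(x)y$, with $\gamma(x+\alpha)=e(2\theta)\gamma(x)/\omega(x)$. This is impossible if $\lambda_1\ne\lambda_3$.
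\end{proof}

For $\lambda\in\mathrm{L_{II}}$ with $\lambda_1+\lambda_3<1$ we use the change of gauge from \cite{BJK}. On $\T$,
\[
|c_\lambda|^2=(\lambda_1+\lambda_3)^2+\lambda_2^2+2\lambda_2(\lambda_1+\lambda_3)\re z+2\lambda_1\lambda_3(\re z^2-1).
\]
So $H$ is unitarily equivalent to the operator with coupling $(r_+,\lambda_1+\lambda_3,r_-)$, where $r_\pm=\frac12(1\pm\sqrt{1-4\lambda_1\lambda_3})$. These numbers are real and distinct, with sum $1$. By Proposition \ref{prop_dual}, $H$ has no eigenvalues.

If $H$ splits at $b$, it is the direct sum of the block $\{|j|<|b|\}$ and two half-line operators which are mirror images. By simplicity, these two have no eigenvalues. In this case $\cS<\infty$ trivially. If also $\eta=\frac12$, then $b=0$ and the block is empty. Theorem \ref{thm_nec} is thus reduced to the setting of Sec.~\ref{sec_iso}.

\section{Point spectrum in the isotropic regime}\label{sec_point}

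We keep the assumptions of Sec.~\ref{sec_iso}. In particular, $H$ does not split. Since $c$ has a real zero, there is no absolutely continuous spectrum (\cite{Do}, see \cite[Proposition 3.1]{AJM}).

\begin{obs}\label{obs}
Suppose that along a sequence with $a_{m+1}\to\infty$ there are bonds $b=O(q_m)$ with $\nT{x_b-\eta}=o(\Delta_m)$. Then $2\eta\notin\alpha\Z+\Z$.
\end{obs}

Indeed, $2\eta=k\alpha\pmod 1$ would give $\nT{(2b-k)\alpha}=o(\Delta_m)$. By \eqref{eq_cf}, $b=k/2$ would be fixed, and $H$ would split.

\subsection{Proof of Theorem \ref{thm_nec}}\label{sec_nec}
Let $\psi$ be a real normalized eigenvector, with eigenvalue $E$. It is even or odd. Fix a site $l>0$ with $\psi_l\ne0$. Constants may now depend on $\psi$. By (V1),
\begin{equation}\label{eq_eig}
\Gamma_W(0)\lesssim\norm\psi_W\,\Gamma_I(0)\qquad\text{if }W\cup\{l\}\subset I .
\end{equation}
The plan is to show that $\Gamma_I(t)\lesssim\Gamma_W(0)$ on a small circle around $0$. By \eqref{eq_eig}, $V_I$ must then have a pole very close to $0$.

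\begin{lemma}\label{lem_circle}
Let $L\ge4$, $D=D(L)$, $W=(Lq,Dq]$, $I=[0,(D+3)q]$, and $I_s=[sq,(s+1)q+l]\cap I$. If $m$ and $a_{m+1}$ are large, there is $r\in\{\Delta/8,\Delta/4\}$ such that every $t$ with $|t|=r$ is at distance at least $\Delta/16$ from the points $\pm\eta-x_b$, $|b|\le3Dq$, and
\begin{gather}
\Gamma_{[s_1q,s_2q]}(t)\lesssim\sum_{s_1\le s<s_2}\Gamma_{I_s}(t)\qquad(0\le s_1<s_2\le D+3),\label{eq_chain}\\
\Gamma_I(t)\lesssim\Gamma_W(0).\label{eq_circle}
\end{gather}
\end{lemma}

\begin{proof}
The points $\pm\eta-x_b$ form two $\Delta$-separated sets which are mirror images. At most one modulus below $\Delta/2$ occurs among them, so $r$ exists.

Put $L'=D+3$, and let $f$ be $\psi$ cut off in $\pm W'$, where $W'=(L'q,D(L')q]$. Then $f\to\psi$ as $m\to\infty$, and $\norm{(H-E)f}=o(1/\Gamma_{W'}(0))$. By Lemma \ref{lem_trig}(iii), $\Delta U_t$ has norm $O(1)$ on the sites involved. By \eqref{eq_comm}, (V2), and Proposition \ref{prop_comp}(i) for $L'$, there is a solution $F$ of $H_tF=EF$ with
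\begin{equation}\label{eq_F}
\norm{F-\Delta U_tf}_I=o(1).
\end{equation}
Thus $\norm F_I\lesssim1$. Consider $(\Delta U_tf)_{sq+l}$. The term with $f_l$ has modulus $\gtrsim1$, every other fixed term tends to zero, and the tail of $f$ contributes little. So $|F_{sq+l}|\gtrsim1$ whenever $sq+l\in I$. For two such sites $i,i'$, (V1) gives
\[
V(j,k)=\frac{F_k}{F_i}V(j,i)+\frac{F_jF_k}{F_iF_{i'}}V(i,i')+\frac{F_j}{F_{i'}}V(i',k),
\]
and $V(i,i')/(F_iF_{i'})$ is additive along chains of such sites. This proves \eqref{eq_chain}. Finally, Proposition \ref{prop_comp}(i) gives $\Gamma_{I_s}(t)\le\Gamma_{[-Lq,Lq]}(t+s\delta)\lesssim\Gamma_W(0)$, whence \eqref{eq_circle}.
\end{proof}

\begin{prop}\label{prop_near}
We have $\eta<\frac12$, and $\sum_m(q_{m+1}d(Cq_m))^2<\infty$ for some integer $C\ge4$.
\end{prop}

\begin{proof}
Let $A$ be the lower bound on $a_{m+1}$ in Lemma \ref{lem_circle} for $L=4$. In two situations we produce intervals $W\subset I=[0,n]$, with $W\subset(q,n]$ and $n\lesssim q$, and a radius $r\le\Delta$, such that the points $x_b$, $|b|<n$, are $4r$-separated and
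\begin{equation}\label{eq_circ2}
\max_{|t|=r}\Gamma_I(t)\lesssim\Gamma_W(0).
\end{equation}
The first is $a_{m+1}\ge A$, where Lemma \ref{lem_circle} applies. The second is $a_{m+1},\dots,a_{m+k_0+5}<A$, with $k_0$ a large absolute constant. In that case take $n=2q_{m+k_0}$ and $W=(q,n]$. The translates of $(0,4q]$ inside $W$ have phases which are $1/q_{m+k_0}$-dense. So $\Gamma_W(0)\gtrsim\cG(4q)$, by Lemma \ref{lem_bern}(ii). Choose $r\asymp1/q$ as in Lemma \ref{lem_circle}, with $\Delta_{m+k_0+4}$ in place of $\Delta$. Then \eqref{eq_circ2} follows from Lemmas \ref{lem_bern}(i) and \ref{lem_doubling}.

A pole of $V_I$ in $|t|<r$ comes from a bond $b>0$ such that $x_b$ or $x_{-b}$ is within $r$ of $\eta$. By the separation, there is at most one such pole $t_*$, it is simple, and there is none if $\eta=\frac12$. For large $m$, \eqref{eq_eig}, \eqref{eq_circ2}, and the maximum principle show that there is one. Applied to $(t-t_*)V_I(t)$, they give
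\[
d(n)\le|t_*|\lesssim r\norm\psi_W .
\]
For general $m$, either the second situation holds at $m$, or the first holds at some $m'\ge m$ with $q_{m'}\lesssim q_m$. So for a suitable $C$ we get $q_{m+1}d(Cq_m)\lesssim\norm\psi_{(q_m,Cq_m]}$. The intervals on the right have bounded overlap.
\end{proof}

Let $b_m'$ realize $d(Cq_m)$, with $b'_m=b'_{m-1}$ whenever possible. We now remove the constant $C$.

\begin{prop}\label{prop_alt}
If $m$ and $a_{m+1}$ are large enough, then $|b'_m|<q_m$.
\end{prop}

\begin{proof}
Otherwise $b=|b_m'|\ge q$ along a sequence with $a_{m+1}\to\infty$. Then $b-q\to\infty$. If not, $b'_m\mp q$ would take one value infinitely often, and $H$ would split there. By Observation \ref{obs}, all poles are simple.

Apply Lemma \ref{lem_circle} with $L=C$, and put $\gamma=\Gamma_W(0)$. The only pole of $V_I$ in $|t|<r$ is a point $t_*=o(\Delta)$ belonging to $b$. As $b$ lies outside $W$,
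\begin{equation}\label{eq_lower}
\gamma\le\max_{|t|=r}\Gamma_W(t).
\end{equation}

Let $I^*=[b-q-l,b+q+l]$, and let $X$ be the residue of $V_{I^*}$ at $t_*$. By \eqref{eq_circle}, $V_{I^*}(t)=X/(t-t_*)+O(\gamma)$ in the disc, and $\Gamma_I(0)\lesssim\gamma\Delta/|t_*|$. Since $\norm\psi_{I^*}\to0$, \eqref{eq_eig} gives $\Gamma_{I^*}(0)=o(\gamma\Delta/|t_*|)$. Hence $\norm X=o(\gamma\Delta)$. By \eqref{eq_cov}, \emph{every} residue of $V_{I_s}$ has norm at most $\norm X$.

Fix $|t|=r$ and $C\le s<D$. The function $V_{I_s}$ is a constant plus the sum of its residues times $\pi\cot\pi(t-t_a)$. For $n\in\{0,q_{m-1},2q_{m-1}\}$, the points $t$ and $t+n\alpha$ are $O(1/q)$ apart, and both are at distance $\gtrsim\Delta$ from the poles. Therefore
\begin{equation}\label{eq_shift}
\norm{V_{I_s+n}(t)-V_{I_s}(t)}\lesssim\norm X(1/\Delta+q)=o(\gamma).
\end{equation}
Let $\mathcal H=\{j:\dist(j,q\Z)<q_{m-3}/3\}$. By \eqref{eq_F} and Lemma \ref{lem_trig}(iii), $\norm F_{I\setminus\mathcal H}=o(1)$. By (V1) and \eqref{eq_circle}, the entries of $V_I(t)$ with both indices outside $\mathcal H$ have total norm $o(\gamma)$. By \eqref{eq_shift}, so do the entries of $V_{I_s}(t)$ with both indices outside $\mathcal H-n$.

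The three sets $\mathcal H-n$ are disjoint, so each pair of indices avoids one of them. Hence $\Gamma_{I_s}(t)=o(\gamma)$. In view of \eqref{eq_chain}, this contradicts \eqref{eq_lower}.
\end{proof}

To finish, let $\mathcal M$ be the set of $m$ to which Proposition \ref{prop_alt} applies. As $H$ does not split, $n=b'_k-b'_{k-1}\ne0$ for infinitely many $k$. For such $k$ we have $|n|\le2Cq_k$ and $\nT{n\alpha}=o(1/q_k)$. Let $q_{m'}\le|n|<q_{m'+1}$. By \eqref{eq_cf}, $q_{m'+1}/q_k\to\infty$. So for large $k$,
\[
m'\ge k,\qquad m'\in\mathcal M,\qquad q_{m'}\le2Cq_k .
\]
Now let $m$ be large, with $d(q_m)\ne d(Cq_m)$. Let $m_0<m$ be the last preceding element of $\mathcal M$, and let $k\in(m_0,m]$ be the first index at which $b'_k$ changes. The corresponding $m'$ exceeds $m$, so $q_{m+1}\le2Cq_k$. Therefore
\[
q_{m+1}d(q_m)\le q_{m+1}d(q_{m_0})\le 2Cq_k\,d(Cq_{k-1}),
\]
and each $k$ serves boundedly many $m$. By Proposition \ref{prop_near}, $\cS<\infty$. Since $\eta<\frac12$ means $\lambda_1>\lambda_2/2$, Theorem \ref{thm_nec} is proven.\qed

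\subsection{The nested blocks}
From now on assume \eqref{eq_nec}. Let $b_m$ realize $d(q_m)$, with $b_m=b_{m-1}$ for $m\notin\cJ$, and put $B_m=\{|j|<|b_m|\}$. The set $\cJ$ is infinite, because $H$ does not split.

\begin{lemma}\label{lem_arith}
For large $m\in\cJ$,
\[
|b_m|+|b_{m-1}|=q_m,\qquad|b_{m-1}|=o(q_m),\qquad d(q_{m-1})\asymp\Delta_m.
\]
Moreover, $\sum_{m\in\cJ}a_{m+1}^{-2}<\infty$.
\end{lemma}

\begin{proof}
The integer $n=|b_m-b_{m-1}|$ satisfies $0<n<q_m+q_{m-1}$ and $\nT{n\alpha}=o(\Delta_{m-1})$. By \eqref{eq_cf}, $n\ge q_m$. If $n>q_m$, then $\nT{n\alpha}\ge\Delta_{m-2}-\Delta_m\ge\Delta_{m-1}$. So $n=q_m$, and $b_m$, $b_{m-1}$ have opposite signs. As $d(q_m)=o(\Delta_m)$, we get $d(q_{m-1})\asymp\Delta_m$. Thus $1/a_{m+1}\asymp q_md(q_{m-1})$ is square summable over $\cJ$. If $k$ precedes $m$ in $\cJ$, then $|b_{m-1}|<q_k=o(q_{k+1})$.
\end{proof}

Let $m\in\cJ$ be large, and write $B=B_m$, $D=D(4)$, and $\rho_m=1/(a_{m+1}w_m)\in(0,\infty]$. Let $\Theta$ be the matrix on $B$ with entries $1$ for $|j-k|=q$, and $0$ otherwise. By Lemma \ref{lem_arith}, $\Theta$ vanishes on $B_{m-1}$, and it exchanges the two intervals of $B_m\setminus B_{m-1}$ by translation. If $\xi=\frac12$, we divide $K$ by $q$, and treat its factor $(j-k)/q$ as a commutator with a bounded diagonal matrix. In all cases Lemma \ref{lem_trig}(iii) gives, for the restriction $K_B$ of $K$ to $B$,
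\begin{equation}\label{eq_K}
\norm{K_B-K(q)\Theta}\lesssim q,\qquad|K(q)|\asymp q/\rho_m,\qquad\norm K_{[-Dq,Dq]}\lesssim q(1+1/\rho_m).
\end{equation}

The poles of $V_{[-4q,4q]}$ have modulus $o(\Delta)$ or at least $\Delta-o(\Delta)$. Those of the first kind belong to the bonds $\pm b_m$, which are not inside $B$. By the maximum principle on $|t|\le\Delta/2$ and Proposition \ref{prop_comp}, at $t=0$ we have
\begin{align}
\Gamma_B&\lesssim\Gamma_{(4q,\,Dq]}&&\text{for }E\in\Sigma,\label{eq_short}\\
\Gamma_B&\lesssim\Gamma_{(4q,\,q_{m+1}/3]}&&\text{for }E\in\R.\label{eq_long}
\end{align}

\begin{lemma}\label{lem_K}
Let $p$ be a non-zero even or odd solution, at a real energy for which the inequality in \eqref{eq_short} holds. Then, for some number $\kappa$,
\[
\norm{(K_B-\kappa)p}_B\lesssim q(1+1/\rho_m)\,\norm p_{(|b_m|,Dq]} .
\]
\end{lemma}

\begin{proof}
Let $f$ be $p$ cut off in $\pm(4q,Dq]$. Then $(H-E)Kf=K(H-E)f$. By (V2), (V3), and \eqref{eq_K}, the distance on $B$ from $Kf$ to some solution obeys the stated bound. As $Kf$ has the parity of $p$, this solution can be taken to be a multiple of $p$. The same bound holds for $\norm{Kf-K_Bp}_B$.
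\end{proof}

\subsection{Proof of Theorem \ref{thm_crit}(i)}
The even and odd parts of $H$ are half-line Jacobi matrices. They agree with $H$ except in their first row and column. Fix one of them, with spectral measure $\mu$ and solutions $p(E)$. For $m\in\cJ$, let $m^-$ and $m^+$ be its neighbors in $\cJ$, and put
\[
J_m=\{|j|<q_{m^+}/2\},\qquad\tau_m=\frac{\norm p_{J_m\setminus B_m}}{\norm p_{B_m}},\qquad R_m=\frac{\norm p^2_{B_m\setminus B_{m^-}}}{\norm p^2_{B_m}} .
\]
By Lemma \ref{lem_arith}, Lemma \ref{lem_Q} applies to the bond $b_m$ at the scale $q_{m^+}$. Together with \eqref{eq_long}, this gives the hypotheses of Theorem \ref{thm_res} for $B_m\subset J_m$, with $\epsilon_m\asymp1/a_{m^++1}\lesssim\rho_{m^+}$. In particular,
\begin{equation}\label{eq_tail}
\mu\{\tau_m>s\}\lesssim\epsilon_m^2+s^{-2}.
\end{equation}
Put $e_m=\rho_m+\rho_{m^+}$. We claim that, for large $m\in\cJ$,
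\begin{equation}\label{eq_leak}
\int R_m\,d\mu\lesssim e_m^2 .
\end{equation}

Let $\Omega$ be one of the intervals of Theorem \ref{thm_res}. By part (ii) of that theorem, $\tau_m\lesssim1$ on a set $\Omega'\subset\Omega\cap\Sigma$ with $\mu(\Omega')\ge\mu(\Omega)/2$. By part (iii), \eqref{eq_long}, and (V2), the inequality \eqref{eq_short} passes from a point of $\Omega'$ to $E_\Omega$. Normalize $p=p(E_\Omega)$ on $B_m$. Lemma \ref{lem_K} and \eqref{eq_K} give
\[
\norm{(\Theta-\kappa')p}_{B_m}\lesssim e_m
\]
for some $\kappa'$. The spectrum of $\Theta$ is $\{0,\pm1\}$, so $p$ is within $O(e_m)$ of one eigenspace.

\smallskip
\noindent\textbf{Case I, eigenvalue $0$.} Here $R_m(E_\Omega)\lesssim e_m^2$. By Theorem \ref{thm_res}, $R_m\lesssim e_m^2+\epsilon_m^2\tau_m^2$ on $\Omega$, and so $\int_\Omega R_m\,d\mu\lesssim e_m^2\mu(\Omega)$.

\smallskip
\noindent\textbf{Case II, eigenvalue $\pm1$.} Here $\norm p_{B_{m^-}}\lesssim e_m$. By parity, on the right half of $B_m\setminus B_{m^-}$ the vector $|p|$ is symmetric about $q/2$, up to $O(e_m)$. Hence $\norm p_{\{|j|\le q/2\}}\gtrsim1$. If $q/2$ is a site, the bond to its left has $2x_b=-\alpha+o(1)\pmod1$. The hopping there is bounded away from zero, by Observation \ref{obs}, so $p_{q/2}$ is controlled by the two preceding values. Thus $\norm p_{J_{m^-}}\gtrsim1$ in any event.

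By Theorem \ref{thm_res}(iii), $\tau_{m^-}\gtrsim1/e_m$ on $\Omega'$. By \eqref{eq_tail} for $m^-$, the intervals in Case II have total mass $\lesssim\epsilon_{m^-}^2+e_m^2\lesssim e_m^2$.

\smallskip
Since $R_m<1$, the two cases and Theorem \ref{thm_res}(i) prove \eqref{eq_leak}. As \eqref{eq_series} converges, $\sum_{m\in\cJ}R_m(E)<\infty$ for $\mu$-a.e.\ $E$. Now $\norm p^2_{B_{m^-}}=(1-R_m)\norm p_{B_m}^2$, so $p(E)\in\ell^2$ for these $E$. Thus $\mu$ is carried by eigenvalues.\qed

\subsection{Proof of Theorem \ref{thm_crit}(ii) and (iii)}
We may assume $\xi\ne\frac12$, since otherwise \eqref{eq_series} converges by Lemma \ref{lem_arith}. Suppose that $\psi$ is an eigenvector, with $l$ as in Sec.~\ref{sec_nec}. For $m\in\cJ$ put
\[
n_m=\min(q_{m-1},q_m-q_{m-1}),\qquad \zeta_m=\norm\psi_{[q_{m-2}/2,\,Dq_m]}.
\]
Then $q_{m-2}\le n_m\le q/2$, $\nT{n_m\alpha}\le2/q$, and $\sum\zeta_m^2<\infty$.

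Apply Lemma \ref{lem_K} to $\psi$. Necessarily $|\kappa|\lesssim q(1+1/\rho_m)$. So at the site $j=n_m+l$ we get $|(K_B\psi)_j|\lesssim q(1+1/\rho_m)\zeta_m$. In the sum $\sum_{k\in B}K(j-k)\psi_k$, the term $k=j-q$ obeys the same bound. The term $k=l$ has modulus $\gtrsim q\nT{2n_m\xi}$. The other terms add up to $o(q)$: each fixed one is $O(1)$, and \eqref{eq_K} controls the tail of $\psi$. Therefore
\begin{equation}\label{eq_xi}
\nT{2n_m\xi}\lesssim(1+1/\rho_m)\,\zeta_m+o(1).
\end{equation}

(ii) Let $w_{m-1}+w_m\ge3c>0$ for large $m\in\cJ$. If $w_m\ge c$, then $\rho_m\lesssim1/a_{m+1}$. Otherwise $\nT{2n_m\xi}\ge c$, and \eqref{eq_xi} gives $\rho_m\lesssim\zeta_m$. So an eigenvalue forces \eqref{eq_series} to converge.

(iii) The set $\cJ$ does not depend on $\xi$, and $\lambda_1\mapsto\xi$ is a diffeomorphism for $\lambda_1>\frac12$. We have $\int_\T\min(1,\rho_m^2)\,d\xi\lesssim1/a_{m+1}$. So if $\sum_\cJ1/a_{m+1}<\infty$, then \eqref{eq_series} converges for a.e.\ $\xi$, and (i) applies.

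Suppose that the sum diverges. By \eqref{eq_xi}, there is no eigenvalue if $\xi$ lies in infinitely many of the sets
\[
A_m=\{\xi:\nT{2q_m\xi}\le1/a_{m+1},\ \nT{2n_m\xi}\ge\tfrac18\},\qquad m\in\cJ .
\]
As $n_m\le q_m/2$, in any interval of length at least $10/q_{m-2}$ a fixed proportion of the points $\xi=k/(2q_m)$ satisfy $\nT{2n_m\xi}\ge\frac14$. So $A_m$ contains a union $A_m'$ of dyadic intervals of one length $\asymp1/q_{m+1}$, which has relative measure $\gtrsim1/a_{m+1}$ in any such interval. Pass to a divergent subseries whose indices differ by at least a large constant. The conditional probability of $A_m'$, given the earlier sets, is then $\gtrsim1/a_{m+1}$. Hence a.e.\ $\xi$ lies in infinitely many $A_m'$.\qed

\subsection{Proof of Corollary \ref{coro}}
For $\lambda_1=\frac12$ we have $w_m=1$. So (a) follows from Theorem \ref{thm_nec}, Lemma \ref{lem_arith}, and Theorem \ref{thm_crit}(i).

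If the $a_m$ are bounded, Lemma \ref{lem_arith} shows that \eqref{eq_nec} forces $H$ to split. If they are unbounded, fix an $\alpha$-rational $\theta$ and a bond $b^{(0)}$ with $x_{b^{(0)}}\in(\frac14,\frac12)\pmod 1$. Choose $m_1<m_2<\cdots$, with $m_1$ large and $\sum_i1/a_{m_i+1}<\infty$. Put
\[
b^{(i)}=b^{(i-1)}-q_{m_i}\operatorname{sgn}b^{(i-1)},\qquad\eta=\lim_ix_{b^{(i)}}\in(\tfrac14,\tfrac12).
\]
For $m_i\le m<m_{i+1}$ we have $d(q_m)\le\nT{x_{b^{(i)}}-\eta}\lesssim\Delta_{m_{i+1}}$. Hence $\cS<\infty$. If $\eta=x_b$ for some bond $b$, then \eqref{eq_cf} would give $b^{(i)}=b$ for large $i$, which is false. By (a), the coupling $(\frac12,-\cos2\pi\eta,\frac12)$ yields pure point spectrum with no finite block.\qed

\end{document}
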